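# Uncoupled continuous-time random walks: necessary and sufficient conditions for the rate of convergence to fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed at which an uncoupled continuous-time random walk (CTRW) approaches the Green function of the space-time fractional diffusion equation is studied for arbitrary laws of waiting times and jumps. For time order $0<\beta<1$, space order $0<\alpha\le2$ and every $0<\gamma\le\beta$, conditions on the two laws are found which are necessary and sufficient for the distribution functions to differ uniformly by $O(t^{-\gamma})$. Cramér's condition is assumed only in the range where a lattice would obstruct the rate. No CTRW converges faster than $t^{-\beta}$. Exact exponents are obtained in several special cases.

## I. INTRODUCTION

Random walks with random pauses entered the physics of transport with the work of Montroll and Weiss [1]. When the pauses have a power-law tail, such a walk is described at large times by a diffusion equation with fractional derivatives. This link was worked out by Balakrishnan [2] and by Hilfer and Anton [3], and limit laws were derived by Kotulski [4]. Scalas, Gorenflo and Mainardi [5] solved the master equation for Mittag-Leffler waiting times and showed that the rescaled solution converges weakly to the Green function of the space-time fractional diffusion equation. Meerschaert and Scheffler [6] obtained convergence of paths.

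Less is known about the error of this approximation. Barkai [7] examined its range of validity by means of an exact solution, and estimates of its accuracy are the subject of ref. [8]. The closest results are those of Kolokoltsov [9], extended in 2026 by Sidorenko and Kolokoltsov [10] to diffusions with unbounded coefficients. Their estimate for the renewal clock, as stated in ref. [10], requires a smooth waiting-time density that is exactly a power at large times. It bounds the error by a power, smaller than one, of the step size. These are upper bounds under sufficient conditions.

For ordinary sums the theory goes further. Ibragimov [11] found necessary and sufficient conditions for power rates in the central limit theorem; see also refs. [12,13]. Rachev and Yukich [14] bounded the error of stable approximation by metrics in which a single summand is smoothed by a stable law.

The present paper gives a theorem of Ibragimov's type for CTRWs. The condition on the waiting times is a Hölder estimate of order $1-\beta$ for their truncated mean. The condition on the jumps is the finiteness of a smoothing metric. The errors from these two sources can never cancel, and at the best rate, $t^{-\beta}$, a third condition appears. To my knowledge, no such characterization has been published. The auxiliary tools are classical: dyadic decomposition in frequency [15], Bergström's telescoping of convolution powers [13], and Esseen's smoothing method [16].

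Sec. II introduces the conditions. In Sec. III their necessity is derived from the master equation. Sec. IV proves sufficiency, states the main theorem (Sec. IV C) and treats special cases. Sec. V compares the result with earlier work and lists its limits.

## II. BASIC DEFINITIONS

Let the waiting times $\tau_i\ge0$ be i.i.d. with law $\psi$, not concentrated at zero. Put $\Psi(t)=\mathbb P(\tau>t)$ for $t\ge0$ and $\Psi(t)=0$ for $t<0$. The jumps $\xi_i$ are i.i.d. with law $\lambda$ on $\mathbb R$, and are independent of the waiting times. No density, symmetry or tail behaviour is assumed. Set
$$T_n=\sum_{i\le n}\tau_i,\qquad N(t)=\max\{n:T_n\le t\},\qquad x(t)=\sum_{i\le N(t)}\xi_i .$$
A hat denotes the Fourier transform, with kernel $e^{i\kappa x}$, and a tilde the Laplace transform. The law $P_t$ of $x(t)$ solves the master equation, which in transformed form reads [1,5]
$$\widetilde{\widehat P}(\kappa,s)=\frac{\widetilde\Psi(s)}{1-\widetilde\psi(s)\widehat\lambda(\kappa)},\qquad \widetilde\Psi(s)=\frac{1-\widetilde\psi(s)}{s}.\tag{1}$$

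Fix $0<\beta<1$ and $0<\alpha\le2$, and write $\sigma=|\kappa|^\alpha$. Let $U_t$ be the law whose density is the Green function of $\partial^\beta u/\partial t^\beta=\partial^\alpha u/\partial|x|^\alpha$, with Caputo and Riesz derivatives. Then
$$\widetilde{\widehat U}(\kappa,s)=\frac{s^{\beta-1}}{s^\beta+\sigma}.\tag{2}$$
Let $G_v$ and $H_v$ be the stable laws with $\widehat G_v=e^{-v\sigma}$ and $\widetilde H_v=e^{-vs^\beta}$. Absolutely continuous measures are identified with their densities. The following facts are standard [6,17,18].

- One has $U_t=\mathbb E\,G_{L_t}$, where $\mathbb P(L_t\ge v)=H_v([0,t])$.
- The variable $L_t/t^\beta$ has a bounded density $M_\beta$, smooth on $[0,\infty)$, with $M_\beta(0)=1/\Gamma(1-\beta)$.
- The stable densities satisfy $|G_1^{(j)}(x)|\le C_j(1+|x|)^{-1-\alpha-j}$ and $H_1(t)\le C/(1+t)$.

For a finite signed measure $\mu$, let $F_\mu(x)=\mu((-\infty,x])$ and $\|\mu\|_K=\sup_x|F_\mu(x)|$. With $\|\cdot\|_1$ the total variation norm, $\|\mu*\mu'\|_K\le\|\mu\|_K\|\mu'\|_1$. The errors of the CTRW and of its clock are
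$$\Delta(t)=\|P_t-U_t\|_K,\qquad \Delta_c(t)=\sup_v|\mathbb P(N(t)\ge v)-\mathbb P(L_t\ge v)|.$$
If waiting times are multiplied by $1/T$ and jumps by $T^{-\beta/\alpha}$, the error at time $t$ becomes $\Delta(Tt)$. Hence the diffusive limit of ref. [5] is the limit $t\to\infty$. For fixed $T$, this rescaling will be called a *change of units*. It does not affect power rates of $\Delta$.

Fix $0<\gamma\le\beta$ and put
$$\theta=\gamma/\beta,\qquad r=\alpha(1+\theta),\qquad \epsilon=\alpha\theta/(1+\alpha).$$
Let $\Psi_0(t)=t^{-\beta}/\Gamma(1-\beta)$ for $t>0$, and $\Psi_0(t)=0$ otherwise. Define $a=\Psi-\Psi_0$ and $A(t)=\int_{-\infty}^ta$, so that
$$A(t)=\mathbb E\min(\tau,t)-\frac{t^{1-\beta}}{\Gamma(2-\beta)},\qquad t>0 .$$
The condition on the waiting times is that, for $t\ge1$ and $0<h\le t$,
$$|A(t)|\le Ct^{1-\beta-\gamma},\qquad |A(t+h)-A(t)|\le Ct^{-\gamma}h^{1-\beta}.\tag{W}$$
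For $0<t<1$ these inequalities hold automatically. With $\Lambda=\lambda-G_1$, the condition on the jumps is
$$\|\Lambda*G_v\|_K\le Cv^{-1-\theta},\qquad v\ge1.\tag{J}$$
At $\gamma=\beta$ one also needs
$$\sup_m\Big\|\sum_{n=1}^mV_n\Big\|_K<\infty,\qquad V_n=n\,\Lambda*G_{n-1},\quad V_0=0.\tag{J*}$$
Cramér's condition is $\limsup_{|\kappa|\to\infty}|\widehat\lambda(\kappa)|<1$.

Throughout, $c$ and $C$ are positive constants that may depend on the laws and the exponents, but not on times, scales or numbers of steps.

## III. ANALYSIS OF THE MASTER EQUATION

### A. Smoothing kernels

For a function $f$, write $f_b(x)=f(x/b)/b$. Choose an even Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$ and $\widehat\chi=0$ outside $[-2,2]$. Put $\eta=\chi-\chi_2$, so that $\widehat\eta$ is supported in $1/2\le|\kappa|\le2$. Choose an even Schwartz function $\zeta$ with $\widehat\zeta=1$ on this set and $\widehat\zeta$ supported in $1/4\le|\kappa|\le4$. Then $\eta_b=\eta_b*\zeta_b$.

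If $\mu$ has total mass zero, then $\|\mu*\chi_b\|_K\le C\int\min(1,|y|/b)\,|\mu|(dy)\to0$ as $b\to\infty$. Therefore, in the norm $\|\cdot\|_K$,
$$\mu*\chi_b=\sum_{j\ge0}\mu*\eta_{2^jb}.\tag{3}$$

Let $w_\rho(t)=(\rho+|t|)^{-\gamma}$. A measure $q$ is called *$\rho$-localized with mass $M$* if $|q|(\{|t|\ge y\})\le M\min(1,(\rho/y)^\beta)$ for all $y>0$. In that case
$$|q|*w_\rho\le CMw_\rho.\tag{4}$$
For $|t|\le\rho$ this is immediate. For $|t|>\rho$, split the convolution at $|y|=|t|/2$. The outer part is at most $CM\rho^{-\gamma}(\rho/|t|)^\beta\le CM|t|^{-\gamma}$, because $\gamma\le\beta$.

**Lemma 1.** (a) Let $\mu$ be a probability law with $|1-\widehat\mu(\kappa)|\le K|\kappa|^\nu$ for all $\kappa$. If $f,f',f''$ are integrable, then
$$\mu(|x|\ge y)\le CKy^{-\nu},\qquad \|f_b-\mu*f_b\|_1\le C_fKb^{-\nu}.$$

(b) Let $\mu,\mu'$ be probability laws whose transforms are both $1-|\kappa|^\nu(1+o(1))$ with $\nu=\alpha$, or both $1-(-i\kappa)^\nu(1+o(1))$ with $\nu=\beta$, as $\kappa\to0$. There is $b_0\ge1$ with the following property. If $\pi$ is a convolution of $n$ factors, each equal to $\mu$ or $\mu'$, and $b\ge b_0$, then
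$$\int_{|x|\ge y}|\pi*\zeta_b*\zeta_b|\,dx\le Ce^{-cn/b^\nu}\min(1,(b/y)^\nu),\qquad y>0.$$

*Proof.* (a) Let $X$ have law $\mu$ and put $Z=X/b$. Since $\min(z^2,1)\le C\int_0^1(1-\cos uz)\,du$, one has $\mathbb E\min(Z^2,1)\le CKb^{-\nu}$. This gives the tail bound. Since $|z1_{|z|\le1}-\sin z|\le\min(z^2,1)$, also $|\mathbb E Z1_{|Z|\le1}|\le CKb^{-\nu}$. Taylor's formula in $L^1$ bounds $\|f_b-\mu*f_b\|_1$ by $C_f$ times the sum of these two quantities.

(b) Put $u=n/b^\nu$. Near zero, $|\widehat\mu|$ and $|\widehat{\mu'}|$ are at most $e^{-c|\kappa|^\nu}$. For $b\ge b_0$, Fourier inversion therefore gives $\sup|\pi*\zeta_b|\le Cb^{-1}e^{-2cu}$, with a new $c$. Also $|1-\widehat\pi|\le Cn|\kappa|^\nu$, so part (a) gives
$$\int_{|x|\ge y}|\pi*\zeta_b|\le C(1+u)(b/y)^\nu.$$
Taking $y=be^{cu}$ yields $\|\pi*\zeta_b\|_1\le Ce^{-c'u}$.

Now divide the factors of $\pi$ into two halves and attach one $\zeta_b$ to each. The total mass of their convolution is exponentially small in $u$. Its mass on $|x|\ge y$ is at most the mass of one half on $|x|\ge y/2$ times the total mass of the other, plus the symmetric term. The exponential absorbs the factor $1+u$. ∎

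The next lemma is a pointwise form of Esseen's inequality. Let $k$ be the convolution of $(1+|x|)^{-3}$ with a nonzero, nonnegative Schwartz function whose transform is supported in $[-1,1]$. Then $k\asymp(1+|x|)^{-3}$ and $|k'|\le Ck$.

**Lemma 2.** Let $P$ be a probability law and $Q$ an integrable real function of integral one. Put $E=P-Q$ and $R=F_{E*\chi_b}$. Then
$$|F_E|\le|R|+C\,k_b*(|R|+b|Q|).$$

*Proof.* One has $|1_{[0,\infty)}-F_\chi|\le Ck$ and $|E|\le E+2|Q|$. Hence $|F_E-R|\le Cb\,k_b*(E+2|Q|)$. Since $k_b=k_b*\chi_b$, one has $b\,k_b*E=(k')_b*R$, and the claim follows. ∎

### B. The conditions at a given scale

**Lemma 3.** Condition (J) is equivalent to
$$\|\Lambda*\eta_b\|_K\le Cb^{-r},\qquad b\ge1.\tag{5}$$
It implies $1-\widehat\lambda(\kappa)\sim|\kappa|^\alpha$ as $\kappa\to0$. It also implies, for Schwartz $f$ and $b\ge1$,
$$\|\Lambda*f_b\|_K\le C_fb^{-r},\qquad \|\Lambda*f_b\|_1\le C_fb^{-\alpha(1+\epsilon)}.\tag{6}$$

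*Proof.* One has $\eta_b=G_{b^\alpha}*f_b$ with $\widehat f=\widehat\eta e^\sigma$. Thus (J) implies (5).

Assume (5), and let $f$ and all its derivatives be integrable. All moments of $\zeta$, and all moments of positive order of $\chi$, vanish. Taylor's formula therefore gives $\|\zeta_d*f_b\|_1\le C\min(1,(d/b)^5)$ and $\|f_b-\chi*f_b\|_1\le Cb^{-5}$. By (3), and since $r<5$,
$$\|\Lambda*f_b\|_K\le Cb^{-5}+C\sum_{d=1,2,4,\dots}d^{-r}\min(1,(d/b)^5)\le Cb^{-r}.$$
This is the first bound in (6), and the choice $f=G_1$ gives (J).

For $g\in C_c^\infty$, take $f(x)=-g'(-x)$ and evaluate the distribution function at zero:
$$\Big|\int g(x/y)\,\Lambda(dx)\Big|\le C_g\,y^{-r},\qquad y\ge1.\tag{7}$$
Choose for $g$ a cutoff $\vartheta$ with $1_{[-1,1]}\le\vartheta\le1_{[-2,2]}$. Since $\Lambda$ has mass zero,
$$\lambda(|x|>2y)\le G_1(|x|>y)+Cy^{-r}\le Cy^{-\alpha}.\tag{8}$$

Now let $f$ be Schwartz. The first bound in (6), applied to $f'$, gives $\sup|\Lambda*f_b|\le Cb^{-1-r}$. Splitting at $|x|=Db$ and using (8), one obtains for any $M$
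$$\|\Lambda*f_b\|_1\le CDb^{-r}+C(Db)^{-\alpha}+C_MD^{-M}.$$
The choice $D=b^\epsilon$ gives the second bound in (6). Finally, for $0<|\kappa|\le1$,
$$|\widehat\Lambda(\kappa)|\le\|\Lambda*\chi_{1/|\kappa|}\|_1\le C|\kappa|^{\alpha(1+\epsilon)}.\qquad∎$$

**Lemma 4.** Condition (W) holds if and only if $\Psi(t)\le Ct^{-\beta}$ for $t>0$ and
$$|a*\eta_\rho(t)|\le C\rho^{-\beta}w_\rho(t),\qquad \rho\ge1,\ t\in\mathbb R.\tag{9}$$
It implies $1-\widehat\psi(\omega)\sim(-i\omega)^\beta$ as $\omega\to0$. The law $H_1$ and the Mittag-Leffler law, $\widetilde\psi=1/(1+s^\beta)$, satisfy (W) for every $\gamma\le\beta$.

*Proof.* Assume (W). The monotone density theorem gives $\Psi\sim\Psi_0$. Thus $\psi$ is in the normal domain of attraction of $H_1$, which gives the stated behaviour of $\widehat\psi$ [16].

Write $a*\eta_\rho=A*(\eta_\rho)'$. For $|t|\le2\rho$, the first inequality in (W) bounds this by $C\rho^{-\beta-\gamma}$, since $1-\beta-\gamma>-1$. For $|t|>2\rho$, use
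$$a*\eta_\rho(t)=\int(\eta_\rho)'(y)\,[A(t-y)-A(t)]\,dy.$$
On $|y|\le|t|/2$ the bracket is at most $C|t|^{-\gamma}|y|^{1-\beta}$, which contributes $C\rho^{-\beta}|t|^{-\gamma}$. On the remaining set, $|(\eta_\rho)'(y)|\le C\rho^2y^{-4}$, and the contribution is at most $C\rho^2|t|^{-2-\beta-\gamma}$. This proves (9).

Conversely, assume (9) and $|a(t)|\le C|t|^{-\beta}$. For $h<1$ the second inequality in (W) is immediate. It remains to prove
$$\Big|\int_Ia\Big|\le Ct^{-\gamma}\ell^{1-\beta},\qquad \ell=|I|,$$
for $I=[t,t+h]$ with $1\le h\le t$, and for $I=[-t,t]$ with $t\ge1$. Since $\sup|a*\chi_\rho|\le C\rho^{-\beta}\to0$, one has
$$a=(a-a*\chi)+\sum_{\rho=1,2,4,\dots}a*\eta_\rho.$$
There are three contributions.

- A scale $\rho\ge\ell$ contributes at most $C\ell\rho^{-\beta}t^{-\gamma}$, by (9).
- For $\rho<\ell$, use that $\zeta$ is the derivative of a Schwartz function. By (4) and (9), $a*\eta_\rho=a*\eta_\rho*\zeta_\rho$ has a primitive bounded by $C\rho^{1-\beta}w_\rho$. The contribution is at most $C\rho^{1-\beta}t^{-\gamma}$.
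- The primitive $A-A*\chi$ is $O(t^{-\beta})$ at the endpoints of $I$, by the bound on $|a|$ and the rapid decay of $\chi$.

Summing the two geometric series proves (W).

For the two special laws, $\Psi(t)\le C[1-\widetilde\psi(1/t)]\le Ct^{-\beta}$. Moreover $\widetilde a(s)=s^{2\beta-1}j(s^\beta)$, where $j(z)=(1-e^{-z}-z)/z^2$ or $j(z)=-1/(1+z)$. Setting $s=-i\omega$ shows that $a*\eta_\rho(t)=\rho^{-2\beta}f(t/\rho)$, with $f$ in a bounded set of Schwartz functions for $\rho\ge1$. This gives (9). ∎

### C. Necessity

Suppose now only that $\Delta(t)=O(t^{-\gamma})$. Since $\Delta\le1$, one has $\Delta(t)\le Ct^{-\gamma}$ for all $t>0$.

*The leading behaviour.* For real $s>0$ put $q=s^\beta$ and $\varphi(q)=(1-\widetilde\psi(s))/\widetilde\psi(s)$. Average $P_t$ and $U_t$ against $se^{-st}dt$. By (1) and (2), the resulting laws $R_q$ and $R_q^0$ satisfy
$$\widehat R_q=\frac{\varphi}{\varphi+1-\widehat\lambda},\qquad \widehat R_q^0=\frac q{q+\sigma},\qquad \|R_q-R_q^0\|_K\le Cq^\theta.\tag{10}$$
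By Lemma 1(a) and (10), both laws give mass at most $C(D^{-\alpha}+q^\theta)$ to $|x|>Dq^{-1/\alpha}$. Integration by parts on the complementary interval gives, for $\sigma\le q$ and $D\ge1$,
$$|\widehat R_q-\widehat R_q^0|\le C(Dq^\theta+D^{-\alpha}).$$
With $D=q^{-\theta/(1+\alpha)}$, this is $O(q^\epsilon)$. Since $\widehat R_q^0\ge1/2$ there, one may take reciprocals for small $q$. Applying the result at $q'\in[q,2q]$, with $\sigma=q$, gives
$$\frac{1-\widehat\lambda(\kappa)}{\sigma}=\frac{\varphi(q')}{q'}\,[1+O(q^\epsilon)].$$
Thus $\log(\varphi(q)/q)$ varies by $O(q^\epsilon)$ on $[q,2q]$, and so it converges as $q\to0$. Consequently $\varphi(q)/q$ and $(1-\widehat\lambda)/\sigma$ have the same finite positive limit.

A change of units makes this limit equal to one. Then $1-\widetilde\psi(s)\sim s^\beta$, and Karamata's Tauberian theorem [16] gives
$$\Psi\sim\Psi_0,\qquad |1-\widehat\lambda|\le C\sigma.\tag{11}$$

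*The jumps.* Let $b$ be large and $b^{-\alpha}\le q\le2b^{-\alpha}$. From (10),
$$\Big[\frac{\varphi}{q}\sigma-(1-\widehat\lambda)\Big]\widehat\eta(b\kappa)=(\widehat R_q-\widehat R_q^0)\cdot(\varphi+1-\widehat\lambda)\widehat\zeta(b\kappa)\cdot\Big(1+\frac\sigma q\Big)\widehat\eta(b\kappa).$$
The last two factors are transforms of functions with $L^1$ norms $O(b^{-\alpha})$ and $O(1)$, by Lemma 1(a) and scaling. Hence the left side is the transform of a measure of Kolmogorov norm $O(b^{-r})$.

The measure with transform $\sigma\widehat\eta(b\kappa)$ has Kolmogorov norm exactly $c_0b^{-\alpha}$, with $c_0>0$. Subtracting the estimates for two values of $q$ shows that $\varphi(q)/q$ varies by $O(q^\theta)$ on $[q,2q]$. Summing over dyadic intervals gives $\varphi(q)/q=1+O(q^\theta)$. It follows that
$$(1-\widehat\lambda-\sigma)\widehat\eta(b\kappa)\ \text{ is the transform of a measure of Kolmogorov norm }O(b^{-r}).\tag{12}$$
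For bounded $b\ge1$ this is trivial. Now
$$\widehat\Lambda=-(1-\widehat\lambda-\sigma)-(e^{-\sigma}-1+\sigma).$$
The last term, multiplied by $\widehat\eta(b\kappa)$, corresponds to an $L^1$ norm $O(b^{-2\alpha})$. Since $r\le2\alpha$, (5) holds, and hence so does (J).

*The waiting times.* Put $e_t=P_t-U_t$ for $t>0$, and $e_t=0$ for $t<0$. Equations (1) and (2) give, for $\operatorname{Re}s>0$, the exact identity
$$\sigma\,\widetilde a=(1-\widetilde\psi\widehat\lambda)(s^\beta+\sigma)\,\widetilde{\widehat e}+s^{\beta-1}(1-\widehat\lambda-\sigma)-s^{\beta-1}(1-\widetilde\psi)(1-\widehat\lambda).\tag{13}$$
Choose $\rho,b\ge1$ with $\rho^\beta=b^\alpha=:n$. Set $s=s_0-i\omega$, multiply by $\widehat\eta(\rho\omega)\widehat\eta(b\kappa)$, invert both transforms, and let $s_0\downarrow0$. The limit is legitimate because the cutoff excludes $\omega=0$, so that the convolution kernels converge in $L^1$. Each term is then, at every time $t$, a measure in $x$. The left side has Kolmogorov norm
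$$c_0n^{-1}|a*\eta_\rho(t)|.$$

Two localization properties are needed to estimate the right side. By (11), $\psi*\zeta_\rho$ is $\rho$-localized with mass $C$. Also $\zeta_\rho-\psi*\zeta_\rho$ is $\rho$-localized with mass $C/n$. Indeed, for $z\ge0$ and $y>0$,
$$\int_{|t|\ge y}|\zeta_\rho(t)-\zeta_\rho(t-z)|\,dt\le C\min\Big(1,\frac z{\max(y,\rho)}\Big),$$
and $\mathbb E\min(1,\tau/y)\le Cy^{-\beta}$.

In the first term on the right of (13), the multiplier $(s^\beta+\sigma)\widehat\eta(\rho\omega)\widehat\eta(b\kappa)$ corresponds to $n^{-1}$ times a fixed Schwartz kernel, dilated by $\rho$ in time and by $b$ in space. Since $\|e_t\|_K\le Ct^{-\gamma}$ and $\gamma<1$, it turns $e$ into a family of norm at most $Cn^{-1}w_\rho(t)$. The remaining multiplier can be written as
$$[(1-\widetilde\psi)+\widetilde\psi(1-\widehat\lambda)]\,\widehat\zeta(\rho\omega)\widehat\zeta(b\kappa).$$
By the two localization properties, (4) and Lemma 1(a), it supplies another factor $C/n$. The first term is therefore bounded by $Cn^{-2}w_\rho(t)$.

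Next, $s^{\beta-1}\widehat\eta(\rho\omega)$ corresponds to $\rho^{-\beta}f(t/\rho)$ with $f$ Schwartz. This function is bounded by $Cn^{\theta-1}w_\rho(t)$. By (12), the second term is at most $Cn^{-2}w_\rho(t)$. In the third term, $1-\widetilde\psi$ and $1-\widehat\lambda$ each supply $C/n$, which gives $Cn^{\theta-3}w_\rho(t)\le Cn^{-2}w_\rho(t)$.

Hence $|a*\eta_\rho|\le Cn^{-1}w_\rho$, which is (9). In summary, **$\Delta(t)=O(t^{-\gamma})$ implies (W) and (J) after a change of units, with no further assumption.**

## IV. THE DIFFUSIVE LIMIT

### A. The walk

Assume (J). It will be shown that
$$\|\lambda^{*n}-G_n\|_K\le C(n^{-\theta}+n^{-1/\alpha}),\tag{14}$$
and, if $\theta=1$,
$$\|\lambda^{*n}-G_n-V_n\|_K\le C(n^{-1-\epsilon}+n^{-1/\alpha}).\tag{15}$$
Under Cramér's condition the terms $n^{-1/\alpha}$ can be omitted.

It suffices to consider $n\ge2$. The two differences, either of which will be denoted by $E$, are
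$$\Lambda*\sum_{j=0}^{n-1}\lambda^{*j}*G_{n-1-j},\qquad \Lambda*\Lambda*\sum_{j=0}^{n-2}(n-1-j)\,\lambda^{*j}*G_{n-2-j}.$$
Let $b\ge b_0$ and $u=n/b^\alpha$. Convolve with $\eta_b$ and insert copies of $\zeta_b$. Apply (5) to one factor $\Lambda$, the $L^1$ bound (6) to the other if present, and Lemma 1(b) to the rest. In the two cases, $\|E*\eta_b\|_K$ is at most
$$Cn^{-\theta}u^{1+\theta}e^{-cu},\qquad Cn^{-1-\epsilon}u^{3+\epsilon}e^{-cu}.$$
The sums over $b=2^jb_0$ are $O(n^{-\theta})$ and $O(n^{-1-\epsilon})$. By (3), they bound $\|E*\chi_{b_0}\|_K$.

The densities of $G_n$ and $G_n+V_n$ are $O(n^{-1/\alpha})$, by Fourier inversion and $|\widehat\Lambda|\le C\sigma$. Lemma 2 with $b=b_0$ now gives (14) and (15).

Under Cramér's condition, $\sup_{|\kappa|\ge1/b_0}|\widehat\lambda|<1$. Take $b=n^{-2}$. Then
$$\|E*(\chi_b-\chi_{b_0})\|_K\le C\int_{1/b_0\le|\kappa|\le2n^2}|\widehat E(\kappa)|\,\frac{d\kappa}{|\kappa|}$$
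is exponentially small in $n$. Lemma 2 with this $b$ replaces $n^{-1/\alpha}$ by $n^{-2-1/\alpha}$, which is negligible.

### B. The clock

Assume (W), and put $\Pi=\psi-H_1$. The function $F_\Pi$ is the difference of the functions $a$ belonging to $H_1$ and to $\psi$. Lemma 4 therefore gives $|F_\Pi*\eta_\rho|\le C\rho^{-\beta}w_\rho$. Write
$$E_n=\psi^{*n}-H_n=\Pi*\sum_{j=0}^{n-1}\psi^{*j}*H_{n-1-j}.$$
Let $\rho\ge b_0$, $u=n/\rho^\beta$ and $\rho_n=n^{1/\beta}$. By Lemma 1(b), each summand, convolved with $\zeta_\rho*\zeta_\rho$, is $\rho$-localized with mass $Ce^{-cu}$. Thus (4) gives
$$|F_{E_n*\eta_\rho}|\le Cue^{-cu}w_\rho\le Cu(1+u)e^{-cu}w_{\rho_n}.$$
Summing over $\rho=2^jb_0$ gives $|F_{E_n*\chi_{b_0}}|\le Cw_{\rho_n}$.

The density of $H_n$ is at most $C/(\rho_n+|t|)\le Cw_{\rho_n}(t)$, and $k_{b_0}$ is $\rho_n$-localized with mass $C$. Lemma 2 and (4) yield
$$|\mathbb P(T_n\le t)-H_n([0,t])|\le C(n^{1/\beta}+t)^{-\gamma},\qquad n\ge1,\ t\ge0.\tag{16}$$
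The left side equals $|\mathbb P(N(t)\ge n)-\mathbb P(L_t\ge n)|$. Since the density of $L_t$ is at most $Ct^{-\beta}$, it follows that
$$\Delta_c(t)=O(t^{-\gamma}).\tag{17}$$

### C. The main result

For a function $g$ of bounded variation on $[0,\infty)$, integration by parts gives
$$|\mathbb Eg(N(t))-\mathbb Eg(L_t)|\le\Delta_c(t)\operatorname{Var}(g),\tag{18}$$
where $\operatorname{Var}$ denotes total variation. For each $x$, the function $v\mapsto F_{G_v}(x)$ is monotone with values in $[0,1]$. Hence
$$\|\mathbb EG_{N(t)}-U_t\|_K\le\Delta_c(t).\tag{19}$$

Suppose that $\theta<1$, $\|\lambda^{*n}-G_n\|_K=O(n^{-\theta})$ and $\Delta_c(t)=O(t^{-\gamma})$. By (18), (19) and the boundedness of $M_\beta$,
$$\Delta(t)\le C\,\mathbb E(1+L_t)^{-\theta}+C\Delta_c(t)=O(t^{-\gamma}).\tag{20}$$

Now let $\theta=1$. Assume (W) and (J), and also Cramér's condition if $\alpha\ge1$. Put $m=t^\beta$. The bound (15) is then $O(n^{-1-\epsilon'})$ for some $\epsilon'>0$. By (17) and (18), its average over $n=N(t)$ is $O(1/m)$. Together with (19), this gives
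$$P_t-U_t=\mathbb EV_{N(t)}+O(1/m)$$
in Kolmogorov norm.

Condition (J) gives $\|V_n\|_K\le C/n$. With $v=(n-1)/2$,
$$V_{n+1}-V_n=\Lambda*G_n+n\,(\Lambda*G_v)*(G_1*G_v-G_v).$$
By (J) and Lemma 1(a), this has norm $O(n^{-2})$. Therefore (18), applied to $v\mapsto F_{V_{\lfloor v\rfloor}}(x)$, allows $N(t)$ to be replaced by $\lfloor L_t\rfloor$ at a cost $O(1/m)$.

The values $\lfloor L_t\rfloor>m$ contribute $O(1/m)$. For $n\le m$,
$$\mathbb P(\lfloor L_t\rfloor=n)=\frac{M_\beta(0)}m+O\Big(\frac{n+1}{m^2}\Big),$$
and these remainders also contribute $O(1/m)$ in total. Thus
$$\Big\|P_t-U_t-\frac{t^{-\beta}}{\Gamma(1-\beta)}\sum_{n\le t^\beta}V_n\Big\|_K=O(t^{-\beta}).\tag{21}$$

Finally, $P_t$ has an atom of mass at least $\Psi(t)$ at zero, whereas $U_t$ has none. So $\Delta(t)\ge\Psi(t)/2$. By (11), any power rate forces $\liminf t^\beta\Delta(t)>0$.

These results can be collected as follows.

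> **Theorem.** Let $0<\alpha\le2$, $0<\beta<1$ and $0<\gamma\le\beta$, and let the laws of waiting times and jumps be arbitrary. If $\alpha\gamma>\beta$, or if $\alpha=1$ and $\gamma=\beta$, assume Cramér's condition.
>
> 1. For $\gamma<\beta$, the following are equivalent:
>    - (i) $\Delta(t)=O(t^{-\gamma})$;
>    - (ii) after a change of units, (W) and (J) hold;
>    - (iii) after a change of units, $\|\lambda^{*n}-G_n\|_K=O(n^{-\gamma/\beta})$ and $\Delta_c(t)=O(t^{-\gamma})$.
> 2. For $\gamma=\beta$, one has $\Delta(t)=O(t^{-\beta})$ if and only if, after a change of units, (W), (J) and (J\*) hold.
> 3. No pair of laws gives $\Delta(t)=o(t^{-\beta})$.
>
> Part 3 and the necessity of (W) and (J) do not require Cramér's condition.

In part 1, Sec. III C gives (i)⇒(ii), equations (14) and (17) give (ii)⇒(iii), and (20) gives (iii)⇒(i). Part 2 follows from Sec. III C and (21). Part 3 follows from the atom at zero.

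### D. Special cases

A simple criterion for the endpoint will be useful. Suppose that
$$\widehat\Lambda=\sigma^2\widehat\nu_1+\kappa^2\widehat\nu_2\tag{22}$$
for finite signed measures $\nu_1,\nu_2$, with $\nu_2=0$ if $\alpha\ge1$. Then (5) holds with $r=2\alpha$, by scaling.

Condition (J\*) holds as well. The measure with transform $\sigma^2e^{-v\sigma}$ has distribution function $v^{-2}j(xv^{-1/\alpha})$, where
$$j(y)=\alpha^{-2}[(1+\alpha)yG_1(y)+y^2G_1'(y)],\qquad |j(y)|\le C\min(|y|,|y|^{-\alpha}).$$
Hence $\sum_{v\ge1}v^{-1}|j(xv^{-1/\alpha})|$ is bounded uniformly in $x$, which controls the contribution of $\nu_1$. The contribution of $\nu_2$ to $\|V_n\|_K$ is $O(n^{1-2/\alpha})$, which is summable for $\alpha<1$.

*Gaussian limit.* For $\alpha=2$, so that $r=2+2\theta$, condition (J) is equivalent to the following moment conditions, which are of Ibragimov's form [11]:

- $\mathbb E\xi=0$, $\mathbb E\xi^2=2$ and $\mathbb P(|\xi|>y)=O(y^{-r})$;
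- if $r=3$, also $\sup_y|\mathbb E\xi^31_{|\xi|\le y}|<\infty$;
- if $r>3$, also $\mathbb E\xi^3=0$;
- if $r=4$, also $\mathbb E\xi^4<\infty$.

For necessity, the first inequality in (8) gives the tail bound. Equation (7), with $g(x)=x^j\vartheta(x)$, shows that the moments of $\Lambda$ of order $j<r$ vanish and that the truncated moment of order $j=r$ is bounded. The tail bound permits a sharp cutoff in place of $\vartheta$.

For sufficiency, the conditions give
$$\int_{|y|\le b}y^j\Lambda(dy)=O(b^{j-r})\quad(0\le j\le3),\qquad \int_{|y|\le b}y^4|\Lambda|(dy)=O(b^{4-r}).$$
Expanding $F_{G_1}((x-y)/b)$ to third order on $|y|\le b$, and using the tail bound elsewhere, gives (J).

When $r=4$, Taylor's formula with integral remainder gives (22), so (J\*) is automatic. Thus, under Cramér's condition, the best rate is attained exactly when, in suitable units, (W) holds with $\gamma=\beta$ and the jumps have mean zero, variance two, zero third moment and finite fourth moment.

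*Pareto laws.* Take $\Psi=\min(1,\Psi_0)$. Then $A(t)$ is eventually a nonzero constant, so (W) holds exactly for $\gamma\le1-\beta$.

For $\alpha<2$, take the jump density $B|x|^{-1-\alpha}1_{|x|>x_0}$, normalized so that $1-\widehat\lambda\sim\sigma$. Then
$$\widehat\Lambda=2B\int_0^{x_0}\frac{1-\cos\kappa x}{x^{1+\alpha}}\,dx-\sigma^2\int_0^1(1-v)e^{-v\sigma}\,dv.$$
For $\alpha\le1$ this has the form (22), since $(1-\cos\kappa x)/\kappa^2$ is the transform of a triangular function of mass $x^2/2$. For $1<\alpha<2$ the term of order $\kappa^2$ dominates, and $\|\Lambda*\eta_b\|_K\asymp b^{-2}$. Cramér's condition holds. Consequently,
$$\Delta(t)=O(t^{-\gamma})\quad\Longleftrightarrow\quad\gamma\le\min\Big\{\beta,\ 1-\beta,\ \frac{\beta(2-\alpha)}\alpha\Big\}.\tag{23}$$

*Sparse waiting times.* Let the jumps have law $G_1$, and let the waiting times take values in $\{k^p:k=0,1,\dots\}$, with $p>1$. The gap near $t$ has length $\ell\asymp t^{1-1/p}$. Since $\Psi$ is constant on a gap, the integrals of $a$ over its two halves differ by an amount of order $\ell^2t^{-1-\beta}$. Thus (W) forces $\gamma\le(1+\beta)/p$.

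This bound is attained. Replace the Mittag-Leffler survival function by its average on each gap. The Mittag-Leffler density is $O(t^{-1-\beta})$, and $A$ is unchanged at the grid points. Hence $A(t)$ changes by $O(\ell^2t^{-1-\beta})$, and its increment over a length $h\le t$ changes by at most
$$C\min(h,\ell)\,\ell\,t^{-1-\beta}\le Ch^{1-\beta}t^{-(1+\beta)/p}.$$
The best exponent on this grid is therefore exactly $\min\{\beta,(1+\beta)/p\}$.

*A logarithm at the endpoint.* Take Mittag-Leffler waiting times and $\alpha=1/2$, and let $\lambda$ be $G_1$ shifted by one. Then
$$F_{V_n}(x)=-n\,G_n((x-1,x]).$$
The maximum of the density of $G_v$ is of order $v^{-2}$. So (J) holds with $\theta=1$, while $-F_{V_n}(0)\asymp1/n$. By (21),
$$\Delta(t)\asymp t^{-\beta}\log t.$$
Yet the walk has error $O(1/n)$ by (14), and the clock has error $O(t^{-\beta})$ by (17). Thus (J\*) cannot be dropped, and the equivalence of (i) and (iii) fails at $\gamma=\beta$.

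## V. DISCUSSION AND CONCLUSIONS

The weak limit theorem of ref. [5] has been strengthened, for $0<\beta<1$, to a characterization of every attainable power rate in the uniform distance between distribution functions. That paper suggested Mittag-Leffler waiting times as especially suitable for simulation. Lemma 4 and the theorem show that they are optimal in order of magnitude. They are not the only optimal choice, since waiting times confined to the points $k^{1+1/\beta}$ can do as well. For these, the relative error in the tail $\Psi$ is of order $t^{-\beta/(1+\beta)}$, much larger than $t^{-\beta}$. A pointwise expansion of the tail to the order of the desired rate is therefore not necessary.

The result can also be compared with refs. [9,10] in their own metric. They scale waiting times by $h^{1/\beta}$ and the number of steps by $h$, and bound the $L^1$ distance between the distribution functions of the two clocks by a power of $h$ smaller than one. For $n\ge2$ and $j=\lfloor n/2\rfloor$, write
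$$E_n=E_j*\psi^{*(n-j)}+H_j*E_{n-j}.$$
For $t\ge1$ one has $\mathbb P(T_j\le t)\le e\,\widetilde\psi(1/t)^j\le e^{1-cj/t^\beta}$, and likewise for $H_j$. Under (W), equation (16) then gives $|F_{E_n}(t)|\le Cn^{-\theta}e^{-cn/t^\beta}$. Using this for $n>t^\beta$, and (16) for smaller $n$, one finds
$$\int_0^\infty|\mathbb P(N(t)\ge v)-\mathbb P(L_t\ge v)|\,dv=O(t^{\beta-\gamma}).\tag{24}$$
In their scaling this is $O(h^{\gamma/\beta})$. Their waiting times, suitably normalized, satisfy (W) with $\gamma=\min(\beta,1-\beta)$. The exponent of $h$ is thus $\min\{1,(1-\beta)/\beta\}$, and no smoothness is needed.

This exponent is optimal for their class. It cannot exceed one, because $N(t)$ is integer valued. If $\beta>1/2$ and $A(\infty)\ne0$, the Laplace transform of $\mathbb EN(t)-\mathbb EL_t$ is asymptotic to $-A(\infty)s^{-2\beta}$, so the left side of (24) is not $o(t^{2\beta-1})$.

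One may ask whether Cramér's condition could simply be omitted. It cannot. For integer jumps, $P_t$ gives no mass to $(0,1)$. The mass given by $U_t$ is of order $t^{-\beta/\alpha}$ for $\alpha>1$, and $t^{-\beta}\log t$ for $\alpha=1$. These obstruct exactly the rates for which the condition is assumed. It is not claimed that Cramér's condition is the weakest possible one in that range.

The theorem concerns one-dimensional uncoupled walks, power rates and $\beta<1$. It does not identify sharp constants, and it does not cover finite-mean waiting times or coupled walks.

## References

[1] E. W. Montroll and G. H. Weiss, J. Math. Phys. **6**, 167 (1965).

[2] V. Balakrishnan, Physica A **132**, 569 (1985).

[3] R. Hilfer and L. Anton, Phys. Rev. E **51**, R848 (1995).

[4] M. Kotulski, J. Stat. Phys. **81**, 777 (1995).

[5] E. Scalas, R. Gorenflo and F. Mainardi, Phys. Rev. E **69**, 011107 (2004).

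[6] M. M. Meerschaert and H.-P. Scheffler, J. Appl. Probab. **41**, 623 (2004).

[7] E. Barkai, Chem. Phys. **284**, 13 (2002).

[8] *Convergence rate estimates for superpositions of independent stochastic processes with applications to the estimation of the accuracy of the approximation of the distributions of continuous-time random walks by fractional stable laws*, bibliographic record at istina.msu.ru/publications/article/4959777 (full text not consulted).

[9] V. N. Kolokoltsov, Fractal Fract. **7**, 335 (2023).

[10] A. Sidorenko and V. Kolokoltsov, *Convergence rates of continuous-time random walks to time-fractional diffusions with unbounded coefficients*, arXiv:2605.31471 (2026).

[11] I. A. Ibragimov, Theory Probab. Appl. **11**, 559 (1966); **12**, 455 (1967).

[12] P. Hall, *Rates of Convergence in the Central Limit Theorem* (Pitman, 1982).

[13] G. Christoph and W. Wolf, *Convergence Theorems with a Stable Limit Law* (Akademie Verlag, 1992).

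[14] S. T. Rachev and J. E. Yukich, Ann. Probab. **17**, 775 (1989).

[15] H. Triebel, *Theory of Function Spaces* (Birkhäuser, 1983).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XIII, XVI and XVII.

[17] F. Mainardi, Yu. Luchko and G. Pagnini, Fract. Calc. Appl. Anal. **4**, 153 (2001).

[18] V. M. Zolotarev, *One-Dimensional Stable Distributions* (American Mathematical Society, 1986).
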